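# The minimal radiative seesaw can explain the LZ 248 keV event without a hidden sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scotogenic interpretation of the 248 keV recoil in LUX-ZEPLIN (LZ) has been reconciled with IceCube by adding a gauged $U(1)_X$ sector. We show that no addition is needed if dark matter is the lightest singlet fermion $N_1$. A nearly degenerate inert doublet induces the transition $N_1\to N_2$ on nuclei at one loop. This amplitude is linear in the Yukawa coupling of $N_1$, whereas the amplitudes for elastic scattering and for annihilation in the Sun are quadratic. We give leading-order solutions at 1 and 4 TeV, with a splitting of 300 keV, that reproduce the relic density and the neutrino data and yield 0.5 events in LZ. Their solar annihilation rate is below one fifth of the IceCube $\nu\bar\nu$ limit, even if the captured particles thermalize completely. At 250 keV, one event is obtained with a solar rate more than two orders of magnitude below that limit.

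## I. Introduction

Ma's scotogenic model [1] accounts for neutrino masses and dark matter (DM) with one inert doublet $\eta$ and three singlet fermions $N_i$. Okada, Shigekami and Wu [2] asked whether it also accounts for the recoil at $248\pm23\pm23$ keV that LZ found in 2.84 tonne-years [3]. They took the neutral scalar as DM and obtained the required rate from inelastic $Z$ exchange. The same interaction traps DM in the Sun, in conflict with IceCube [4–6].

The first version of Ref. [2] added a $U(1)_X$ to cancel the proton coupling. This does not help, because capture proceeds mainly on iron and the cancellation changes the iron-to-xenon ratio by only 3%. The revised version uses resonant annihilation into light $Z'$ pairs. In the standard halo its few-TeV points give 0.21–0.23 events at about 0.8 of the IceCube limit, with a percent-level cancellation in elastic scattering. Solutions with the doublet alone also require suppressed elastic scattering, together with masses of 11–20 TeV [7] or a faster halo [8].

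Here we take $N_1$ as DM. The scattering mechanism is known. Schmidt, Schwetz and Toma [9] derived the loop-induced $N_1\to N_2$ transition in this model, and Refs. [10] studied the growth of such loops in compressed spectra. Ref. [11] recently applied a pseudo-Dirac pair in a muon portal to the LZ event and confronted it with solar neutrinos. Inefficient solar annihilation is discussed for other models in Refs. [12].

Two obstacles remain in the scotogenic model. The same Yukawa couplings must generate the neutrino masses. Moreover, the mediator is a doublet, so $N_1N_1$ annihilation produces hard neutrinos, for which the IceCube limit is about twenty times stronger than for $W^+W^-$ [5]. Our new ingredient is a ratio $\xi<1$ between the couplings of $N_1$ and $N_2$. At fixed LZ yield, the elastic rate and the bound on the solar signal both scale as $\xi^2$. The neutrino data allow small $\xi$ when the lightest neutrino is nearly massless. The result is a solution with the original field content, the standard halo and no elastic cancellation.

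Section II constructs the Yukawa couplings. Sections III and IV treat the relic density and direct detection, and Sec. V lists benchmarks. Section VI bounds the solar signal, and Sec. VII concludes. All numbers come from the formulas and hand quadratures shown.

## II. Model setup, neutrino mass matrix, and flavor physics

### A. Spectrum

In the conventions of Ref. [2],

$$
-\mathcal L\supset Y_{\alpha i}\overline{L_\alpha}\tilde\eta N_i+\tfrac12M_i\overline{N_i^C}N_i+\tfrac12\lambda_5(H^\dagger\eta)^2+\text{h.c.}+\lambda_3|H|^2|\eta|^2+\lambda_4|H^\dagger\eta|^2 .
$$

We choose the physical masses

$$
M_1=M,\quad M_2=M+\delta,\quad M_3=30M,\quad m_{\eta^\pm}=M+\Delta,\quad \Delta=\tfrac54m_\mu=132\ \text{MeV}.
$$

The neutral scalars lie 0.5 GeV above $\eta^\pm$, which needs $\lambda_4\simeq0.06\,M/\text{TeV}$. Let $Y_i$ be the $i$th column of $Y$. We take

$$
Y_1=(0,\,i\xi Y_{\mu2},\,0),\qquad Y_2=(0,\,Y_{\mu2},\,Y_{\tau2}),\qquad y_i\equiv\|Y_i\|, \tag{1}
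$$

with real $\xi>0$, so that $y_1=\xi|Y_{\mu2}|$.

### B. Neutrino mass matrix and flavor observables

For small $\lambda_5$ the one-loop mass matrix [1] is

$$
m=\Lambda\,(Y_1Y_1^T+Y_2Y_2^T+fY_3Y_3^T),\qquad \Lambda=\frac{\lambda_5v^2}{64\pi^2M},
$$

where $f=2\sqrt x\,(x\ln x-x+1)/(x-1)^2=0.388$ at $x=M_3^2/M^2$.

Given the observed matrix with $m_{ee}\ne0$, define

$$
T_{\alpha\beta}=m_{\alpha e}m_{e\beta}/m_{ee},\qquad S=m-T .
$$

The electron row and column of $S$ vanish. Hence $m$ is reproduced exactly by

$$
Y_{\alpha3}=\frac{m_{\alpha e}}{\sqrt{f\Lambda m_{ee}}},\qquad
Y_{\alpha2}=\frac{S_{\alpha\tau}}{\sqrt{\Lambda S_{\tau\tau}}},\qquad
Y_{\mu1}^2=\frac{\det m}{\Lambda\,m_{ee}S_{\tau\tau}} .
$$

Equation (1) then imposes one complex condition,

$$
\det m=-\xi^2m_{ee}S_{\mu\tau}^2 . \tag{2}
$$

The left side has a simple zero in the complex lightest mass $m_1e^{i\phi_1}$. For small $\xi$, Eq. (2) therefore has a solution, which fixes $m_1$ and one Majorana phase.

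The entries of $m_{ee}S$ are cofactors of $m$. To leading order in $m_1$, with $U$ the mixing matrix and $\|\cdot\|$ the Frobenius norm,

$$
\frac{|Y_{\mu2}|^2}{y_2^2}=\frac{|U_{\tau1}|^2}{1-|U_{e1}|^2},\qquad
\Lambda y_2^2=\|S\|=\frac{m_2m_3(1-|U_{e1}|^2)}{|m_{ee}|},\qquad
m_1=\xi^2\frac{m_2m_3|U_{\mu1}U_{\tau1}|^2}{|m_{ee}|}.
$$

We use the normal-ordering fit [13]: $s^2_{12}=0.308$, $s^2_{23}=0.470$, $s^2_{13}=0.02215$, $\delta_{\rm CP}=212^\circ$, $m_2=8.65$ meV and $m_3=50.1$ meV. The remaining Majorana phase is chosen to maximize $|m_{ee}|=3.72$ meV. Then

$$
|Y_{\mu2}|=0.808\,y_2,\quad \|S\|=37.7\ \text{meV},\quad \|T\|=21.0\ \text{meV},\quad m_1=2.8\,\xi^2\ \text{meV},\quad y_3^2=1.44\,y_2^2 .
$$

Only $N_3$ couples to electrons. The triangle inequality gives $|m_{e\mu}|\le8.2$ meV, so $|Y_{e3}Y_{\mu3}|\le0.56\,y_2^2$. With the dipole function $F_2(900)=3.64\times10^{-4}$ of Ref. [14],

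$$
\text{BR}(\mu\to e\gamma)=\frac{3\alpha|Y_{e3}Y_{\mu3}F_2|^2}{64\pi G_F^2M^4}\le3.3\times10^{-14}\,y_2^4\left(\frac{\text{TeV}}{M}\right)^4 .
$$

All our benchmarks satisfy the MEG II limit of $1.5\times10^{-13}$ [15].

**The pseudo-Dirac limit.** For $\xi=1$ we use instead

$$
Y_1=i(\hat y-w)/\sqrt2,\qquad Y_2=(\hat y+w)/\sqrt2,\qquad \hat y=(0,y,0),\quad w_e=0 .
$$

Muon number is restored as $w,\delta,Y_3\to0$, so a small $\delta$ is technically natural here. Now $S=\Lambda(\hat yw^T+w\hat y^T)$, which can be solved for $w$ if and only if $S_{\tau\tau}=0$. This is the vanishing-minor texture $(m^{-1})_{\mu\mu}=0$ [16]. It requires the three numbers $|U_{\mu i}|^2/m_i$ to form a triangle, which holds for $m_1=2.0$–$3.0$ meV. For $\lambda_5=10^{-4}$ one finds $w\sim10^{-5}$ and $Y_3\sim10^{-3}$, and flavor violation is negligible.

## III. Relic density with co-annihilation

At freeze-out, $N_1$, $N_2$ and $\eta$ form eight degenerate states. Their conversion rates, of order $y_1^2\alpha_2T^2/M$ or larger, exceed the Hubble rate by many orders of magnitude, so the formalism of Ref. [17] applies.

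At threshold $\sigma v=|\mathcal M|^2/32\pi M^2$. Thus $\sigma_{\rm eff}v=\Sigma/(2048\pi M^2)$, where $\Sigma$ sums $|\mathcal M|^2$ over all ordered initial pairs. The tree-level $s$-wave terms are:

| Process | Contribution to $\Sigma$ |
|---|---|
| $\eta\eta\to LL$ and conjugate | $12\Vert A\Vert^2$ |
| $N_1N_2\to L\bar L$ | $4\Vert Y_1Y_2^\dagger-Y_2Y_1^\dagger\Vert^2$ |
| $N_i\eta\to LV$ and conjugate | $8\bar g^2(y_1^2+y_2^2)$ |
| $\eta\eta^*\to VV$ | $3g^4+6g^2g'^2+g'^4=0.84$ |
| $\eta\eta^*\to HH^*$ | $8(\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2)$ |

Here $g^2=0.41$, $g'^2=0.13$, $\bar g^2=(3g^2+g'^2)/4=0.34$, and

$$
A=\sum_i\frac{2MM_i}{M^2+M_i^2}\,Y_iY_i^T .
$$

The first row follows from the amplitude $A_{\alpha\beta}(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. At threshold the third row receives only the $s$-channel lepton diagram, and the fourth only the seagull vertex.

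We insert this in $\Omega h^2=1.07\times10^9\,\text{GeV}^{-1}x_f/(\sqrt{g_*}M_{\rm Pl}\sigma_{\rm eff}v)$, with $(x_f,g_*)\simeq(25.7,93)$ at 1 TeV and $(27.0,103)$ at 4 TeV. In both cases $\Omega h^2=0.12$ requires

$$
\Sigma=12.5\,(M/\text{TeV})^2. \tag{3}
$$

For small $\xi$ we have $\Lambda A=S+0.172\,T$. The identity $\|S+T\|^2=m_2^2+m_3^2$ fixes the cross term and gives $\|A\|^2=1.10\,y_2^4$. The terms containing $y_1$ or $\lambda_4$ are below 1%. With $\lambda_3=0$, Eq. (3) becomes

$$
13.2\,y_2^4+2.72\,y_2^2+0.84=12.5\,(M/\text{TeV})^2 ,
$$

so $y_2=0.918$ at 1 TeV and $y_2=1.945$ at 4 TeV. The abundance thus fixes $y_2$ and leaves $y_1$ free.

In the pseudo-Dirac limit $A\simeq0$. For $y_1=y_2=0.204$ at 1 TeV, Eq. (3) is solved by $\lambda_3\simeq1.2$.

## IV. Direct detection

### A. The inelastic signal

Consider first a Dirac fermion with coupling $y$ to $\mu_L$ and $\eta^\pm$. At spacelike momentum transfer $Q$, the diagram with the photon on the muon line gives the charge form factor

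$$
F_1=-\frac{y^2}{32\pi^2}\int dx\,dx'dz\,\delta(1-x-x'-z)\left[-\ln D+\frac{z^2M^2+m_\mu^2-xx'Q^2}{D}\right]+\text{const},
$$

$$
D=(1-z)m_\mu^2+z(m_{\eta^\pm}^2-M^2)+z^2M^2+xx'Q^2 .
$$

The Ward identity sets $F_1(0)=0$. The $Q$ dependence from $z=O(1)$, and from the diagram with the photon on the scalar, is $O(Q^2/M^2)$ up to logarithms. The leading term comes from $z=\omega/M\ll1$.

Write $a=x(1-x)Q^2$ and $D_0=\omega^2+2\omega\Delta+m_\mu^2$, so that $D=D_0+a$. After subtraction at $Q=0$ the bracket is

$$
-\ln\frac{D}{D_0}-\frac aD-\frac{a(\omega^2+m_\mu^2)}{DD_0}.
$$

Integrating the logarithm by parts in $\omega$ gives

$$
F_1=\frac{y^2Q^2J(Q)}{192\pi^2M},\qquad J=6\int_0^1dx\,x(1-x)\,j(a),\qquad j(a)=\int_0^\infty d\omega\,\frac{4\omega(\omega+\Delta)+2m_\mu^2}{D_0(D_0+a)} .
$$

Define $I(b^2)=\text{arccosh}(\Delta/b)/\sqrt{\Delta^2-b^2}$, continued analytically to $b>\Delta$. Partial fractions give

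$$
j(a)=4I(m_\mu^2+a)-\frac{2\Delta}{a}\ln\!\left(1+\frac a{m_\mu^2}\right)+\frac{4\Delta^2-2m_\mu^2}{a}\left[I(m_\mu^2)-I(m_\mu^2+a)\right].
$$

The function $j$ is positive, decreasing and convex, so $j(Q^2/5)\le J(Q)\le J(0)$. For our spectrum $J(0)=23.0\ \text{GeV}^{-1}$. At the typical xenon momentum $Q=0.21$ GeV we use the lower value $J_*=19.6\ \text{GeV}^{-1}$. It varies by $\pm5\%$ over 125–250 keV.

The Majorana vector current is antisymmetric in $N_1,N_2$, and the loop is bilinear in $Y^*Y$. Matching to the Dirac case therefore replaces $y^2$ by $2|\text{Im}(Y_{\mu1}^*Y_{\mu2})|=2y_1|Y_{\mu2}|$. The cross section for $N_1+A\to N_2+A$ is

$$
\frac{d\sigma}{dE}=\frac{m_AZ^2G^2F^2(E)}{2\pi v^2},\qquad G=\frac{\alpha\,y_1|Y_{\mu2}|\,J}{24\pi M},\qquad \sigma_p\equiv\frac{m_p^2G^2}{\pi}. \tag{4}
$$

The same loop gives a transition magnetic moment

$$
\mu_{12}\simeq \frac{e\,y_1|Y_{\mu2}|\,\ell}{16\pi^2M},\qquad \ell\simeq\ln\frac{M}{2\Delta}-1 .
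$$

It can only add events in xenon, and we omit it there.

We use the halo of Ref. [2]: $\rho=0.3\ \text{GeV/cm}^3$ and $(v_0,v_{\rm esc},v_{\rm lab})=(238,544,254)$ km/s. With an assumed flat efficiency $\epsilon=0.9$, the LZ yield is

$$
N=2.25\times10^6\,\epsilon\,\frac{\sigma_p}{10^{-41}\text{cm}^2}\,\frac{\text{TeV}}{M}\,\frac{\mathcal I}{\text{keV s/km}},\qquad \mathcal I=\int dE\,F^2(E)\,h(v_{\min}). \tag{5}
$$

Here $v_{\min}=(m_AE/\mu_A+\delta)/\sqrt{2m_AE}$, with $\mu_A$ the reduced mass. The mean inverse speed in the halo tail is

$$
h=\frac{\text{erfc}\,t-\text{erfc}\,t_e-\frac2{\sqrt\pi}(t_e-t)e^{-t_e^2}}{2(0.985)\,v_{\rm lab}},\qquad t=\frac{v_{\min}-v_{\rm lab}}{v_0},\quad t_e=\frac{v_{\rm esc}}{v_0}.
$$

Table I gives the quadrature for $A=131$ and the Helm form factor with the parameters of Ref. [18].

**Table I.** The last three rows list $h$ in $10^{-6}$ s/km for the stated $(M,\delta)$. The trapezoidal sum $\mathcal I$ is in $10^{-6}$ keV s/km.

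| $E$ [keV] | 75 | 100 | 125 | 150 | 175 | 200 | 225 | 250 | $\mathcal I$ |
|---|---|---|---|---|---|---|---|---|---|
| $10^3F^2$ | 5.15 | 0.18 | 2.51 | 3.43 | 2.72 | 1.55 | 0.63 | 0.145 | |
| 1 TeV, 300 keV | 0 | 0.02 | 1.13 | 2.97 | 4.79 | 6.21 | 7.15 | 7.61 | 1.03 |
| 4 TeV, 300 keV | 0 | 0.3 | 2.73 | 6.10 | 9.37 | 12.1 | 14.1 | 15.3 | 2.08 |
| 1 TeV, 250 keV | 2.30 | 9.8 | 17.9 | 24.3 | 28.5 | 30.7 | 31.3 | 30.7 | 7.3 |

### B. Elastic scattering

The compressed spectrum also enhances two-photon exchange [19], which has no threshold. For large $M$ the charged scalar is static, and the self-energy of $N_1$ is

$$
\delta M=-\frac{y_1^2}{4M}\int_0^\infty d\tau\,e^{-\Delta\tau}W(\tau),
$$

where $W=\frac12\text{Tr}[\gamma^0S_\mu(\tau)]$ is built from the gauge-invariant muon propagator at Euclidean time $\tau$. In a constant electric field $\mathbf E$, with $\mathcal E^2=-e^2\mathbf E^2$, Schwinger's propagator [20] gives

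$$
W=\frac{\tau}{16\pi^2}\int_0^\infty\frac{ds}{s^3}\left(\frac{\mathcal Es}{\sinh\mathcal Es}\right)^2e^{-m_\mu^2s-\frac14\mathcal E\tau^2\coth\mathcal Es}.
$$

Its quadratic term is $e^2\mathbf E^2\tau[2K_0+m_\mu\tau K_1]/48\pi^2$, with Bessel functions of argument $m_\mu\tau$. Hence $\delta M=-\frac12\alpha_E\mathbf E^2$, where

$$
\alpha_E=\frac{\alpha y_1^2K}{24\pi M},\qquad K=\left(1-2m_\mu^2\frac{\partial}{\partial m_\mu^2}\right)\frac{\Delta I(m_\mu^2)-1}{\Delta^2-m_\mu^2}=76.8\ \text{GeV}^{-2}.
$$

The local approximation is adequate because the loop size, about $1/(\Delta+m_\mu)=0.8$ fm, is well below the nuclear radius $R=6.1$ fm.

A uniformly charged xenon nucleus has field energy $U_E=3Z^2\alpha/5R=0.413$ GeV. The ratio of elastic to inelastic amplitudes, before form factors, is

$$
r=\frac{\alpha_EU_E}{ZG}=\xi\,\frac{KU_E}{ZJ_*}=0.030\,\xi .
$$

The form factor of $\mathbf E^2$ is

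$$
F_{2\gamma}=\frac56\left[\int_0^1x^4j_0(QRx)\,dx+\int_1^\infty x^{-2}j_0(QRx)\,dx\right].
$$

Its square is 0.185, 0.073 and 0.012 at 5, 10 and 20 keV, and its integral above 5 keV is 1.1 keV. Since $h\le h(0)=3.45\times10^{-3}$ s/km, the elastic count obeys

$$
N_{\rm el}\le N\,r^2\,\frac{3.8\times10^{-3}\ \text{keV s/km}}{\epsilon\,\mathcal I}. \tag{6}
$$

The other elastic channels are smaller.

- The axial part of the photon loop gives an anapole moment with $j\to2I(m_\mu^2+a)\le j$. Its rate carries a factor $\xi^2v^2$ and amounts to a few hundredths of an event at most.
- The Higgs coupling is $y_1^2(2\lambda_3+\lambda_4)v/16\pi^2M<2\times10^{-4}$. It gives a nucleon cross section of order $10^{-50}\ \text{cm}^2$ or less.

## V. Benchmark points

Table II lists three hierarchical points, H1–H3, and one pseudo-Dirac point, P. Each solves the relic condition (3) and reproduces the oscillation parameters. The last three rows are derived in Sec. VI.

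**Table II.** Benchmarks with $\Delta=132$ MeV. $R_{\rm IC}$ is the solar annihilation rate divided by the adopted IceCube limit.

| | H1 | H2 | H3 | P |
|---|---|---|---|---|
| $M$ [TeV] | 1 | 4 | 1 | 1 |
| $\delta$ [keV] | 300 | 300 | 250 | 250 |
| $y_1$ | 0.105 | 0.280 | 0.056 | 0.204 |
| $\vert Y_{\mu2}\vert$ | 0.742 | 1.572 | 0.742 | 0.204 |
| $\xi$ | 0.14 | 0.18 | 0.075 | 1 |
| $\lambda_3$ | 0 | 0 | 0 | 1.2 |
| $\lambda_5$ | $4.7\times10^{-10}$ | $4.2\times10^{-10}$ | $4.7\times10^{-10}$ | $10^{-4}$ |
| $m_1$ [meV] | 0.06 | 0.09 | 0.02 | 2–3 |
| $\sigma_p$ [$10^{-42}$ cm$^2$] | 2.38 | 4.75 | 0.68 | 0.68 |
| $N$ | 0.50 | 0.50 | 1.0 | 1.0 |
| $N_{\rm el}$, upper bound | 0.04 | 0.03 | 0.003 | 0.5 |
| $C$ [$10^{20}$ s$^{-1}$], upper bound | 2.9 | 0.53 | 1.4 | 1.4 |
| $\sigma v$ [$10^{-32}$ cm$^3$/s] | 2.7 | 8.5 | 0.22 | 38 |
| $R_{\rm IC}$, upper bound | **0.18** | **0.16** | **0.004** | **0.6** |

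Every point gives less than one low-energy event in the full exposure. At $\delta=300$ keV the spectrum peaks near 170 keV, and about a quarter of the signal lies above 200 keV.

## VI. IceCube constraints in the minimal model

### A. Capture

Table I of Ref. [5] gives 90% CL IceCube limits on the isoscalar inelastic nucleon cross section, in capture–annihilation equilibrium. In units of $10^{-45}\ \text{cm}^2$ they are:

| $(M,\delta)$ | $\sigma_{WW}$ | $\sigma_{\nu\bar\nu}$ |
|---|---|---|
| 1 TeV, 250 keV | 50 | 2.2 |
| 1 TeV, 300 keV | 85 | 3.9 |
| 4 TeV, 300 keV | 918 | 59 |

The corresponding limit on the annihilation rate, $\Gamma_{WW}$, falls slowly from $1.5\times10^{19}\ \text{s}^{-1}$ near 1 TeV to $1.2\times10^{19}\ \text{s}^{-1}$ at 10 TeV [21]. We use the larger value, which is conservative because our final ratio is proportional to it.

An isoscalar cross section $\sigma_{WW}$ thus gives the capture rate $2\Gamma_{WW}$. Our amplitude is proportional to $Z$ instead of $A$. Every solar nucleus heavy enough to excite $N_2$ has $Z/A\le1/2$, and $J(Q)\le J(0)$. Applying both inequalities inside the capture integral yields

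$$
C\le2\Gamma_{WW}\,\frac{\sigma_p}{4\sigma_{WW}}\left(\frac{J(0)}{J_*}\right)^2 . \tag{7}
$$

The halo of Ref. [5] contains more slow particles than ours, so this overestimates $C$ further. Dipole scattering adds a fraction $(6\ell v_\perp/QJ)^2\lesssim2\%$, where $v_\perp^2=v^2-v_{\min}^2$. This is less than the slack in replacing $(26/56)^2$ by $1/4$ for iron.

### B. Annihilation

The excited state decays to $N_1\gamma$ at the rate $\mu_{12}^2\delta^3/\pi$, with a lifetime of 0.02–0.4 s. Only $N_1$ accumulates in the Sun, so the large coupling $y_2$ plays no role there.

Two-body annihilation to leptons is helicity or velocity suppressed. The leading channel is internal bremsstrahlung. For a degenerate mediator, photon emission gives [22]

$$
\sigma v=\frac{\alpha y_1^4}{64\pi^2M^2}\left(\frac72-\frac{\pi^2}3\right).
$$

The amplitude is proportional to the gauge generator. For $M\gg m_W$, summing over the doublet and all four gauge bosons therefore replaces $e^2$ by $\sum_A\text{Tr}\,T^AT^A=2\bar g^2$. Allowing 5% for loop-induced boson pairs and two-body final states,

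$$
\sigma v\simeq2.2\times10^{-28}\,y_1^4\,(\text{TeV}/M)^2\ \text{cm}^3/\text{s}. \tag{8}
$$

Higgs emission is of relative order $\lambda_3^2v^2/M^2$, which is about 10% at P and absent at H1–H3.

We assume the least favorable standard history, in which every captured particle thermalizes at once. For $T_c=1.35$ keV and $\rho_c=150\ \text{g/cm}^3$, the annihilation volume is

$$
V=\left(\frac{3T_c}{G_N\rho_cM}\right)^{3/2}=2.2\times10^{26}\,(\text{TeV}/M)^{3/2}\ \text{cm}^3 .
$$

The population cannot exceed $Ct_\odot$, with $t_\odot=1.45\times10^{17}$ s. Hence

$$
\Gamma_{\rm ann}\le\frac{C^2t_\odot^2\,\sigma v}{2V}. \tag{9}
$$

Incomplete cooling enlarges $V$ and only lowers the rate.

The final states $\mu\nu W$, $\nu\bar\nu Z$ and $\mu^+\mu^-(\gamma,Z)$ have weights $g^2$, $(g^2+g'^2)/4$ and $(g^2+g'^2)/4$. They contain one primary neutrino on average. We nevertheless apply the limit for the two-neutrino channel, $\Gamma_{WW}\sigma_{\nu\bar\nu}/\sigma_{WW}$, rounded down to $6\times10^{17}\ \text{s}^{-1}$ for all points. This leaves about a factor of two to cover the difference in spectral shape. Equations (7)–(9) then give the last rows of Table II.

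The role of $\xi$ is now explicit. At fixed $M$, $\delta$ and $\Delta$, the LZ yield fixes $y_1|Y_{\mu2}|$ and hence the capture rate. Since $y_1^4=\xi^2(y_1|Y_{\mu2}|)^2$, both Eq. (6) and Eq. (9) scale as $\xi^2$. With equal couplings, the yield of H1 would give a bound $R_{\rm IC}\le9$, and the argument would fail. Unequal couplings are what carry the solution from 250 to 300 keV.

### C. Discussion

**Other constraints.** The decay of $N_2$ is essentially complete before nucleosynthesis and releases only a fraction $\delta/M$ of the DM mass. The cross section (8) is below $10^{-30}\ \text{cm}^3/\text{s}$, far under gamma-ray and CMB limits. The charged scalar has a mass of at least 1 TeV and decays promptly to a soft muon, which puts it beyond present collider searches. The nearly degenerate doublet leaves electroweak precision observables essentially unchanged.

**Accuracy.** A 20% correction to the freeze-out cross section changes $y_2$ by 5% and $R_{\rm IC}$ by 20% at fixed $N$. The xenon yields carry halo and nuclear uncertainties; Ref. [2] finds a factor of about two from the nuclear response alone. At fixed couplings the xenon response does not affect $R_{\rm IC}$.

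**Limitations.** Our comparisons use event counts and published limits, not the experiments' likelihoods. The 248 keV event lies in the upper tail of our spectra, whereas the scalar solutions with $\delta\simeq390$ keV [2] peak closer to it. We have not reached such splittings.

The spectrum is also tuned. All points need $\Delta/M\sim10^{-4}$ or somewhat less. At H1–H3 no symmetry protects $\delta/M\sim10^{-7}$, which may be compared with the $10^{-6}$ resonance condition in Ref. [2]. Point P, the closest analogue of Ref. [11], protects $\delta$ but has a smaller solar margin.

## VII. Conclusions

The scotogenic model can accommodate the LZ event, the thermal relic density, neutrino oscillations and the IceCube limit with its original fields. The second singlet sets the relic density, and the product of the two singlet couplings sets the xenon rate. The coupling of the first singlet alone controls solar annihilation and elastic scattering.

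Compared with the few-TeV standard-halo points of the $U(1)_X$ extension [2], our hierarchical points give more than twice the LZ yield with at least four times the solar margin. They achieve this against the stronger $\nu\bar\nu$ limit and with complete thermalization. Further xenon data can test them, since most of their recoils should fall between 125 and 225 keV. They also require a nearly massless lightest neutrino.
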